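\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk_2}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\sffamily\bfseries The density of multiquadratic fields with maximal $2$-torsion in the class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koymans and Pagano bounded the $2$-rank of the narrow class group of $\Q(\sqrt{a_1},\dots,\sqrt{a_n})$, and proved that their bound is attained if $n\le 3$ or if at most one $a_i$ has an odd number of prime factors. We prove that it is attained for every ramification type. For any fixed numbers of prime factors we then determine, unconditionally, the exact proportion of fields attaining it, when the fields are ordered by discriminant. This proportion is always positive. We also determine it for ordinary class groups and ray class groups.
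\end{abstract}

\section{Introduction}
Write $\Cl^+(K)$ for the narrow class group of a number field $K$, and put $\rk A:=\dim_{\FF}A[2]$. For quadratic $K$, genus theory says that $\rk\Cl^+(K)$ is one less than the number of ramified primes. For multiquadratic fields the ramification no longer determines this rank, but it still bounds it.

Following Koymans and Pagano, we call $\mathbf a=(a_1,\dots,a_n)\in\Z_{\ge2}^n$ \emph{acceptable} if $a_1\cdots a_n$ is a product of distinct primes congruent to $1$ modulo $4$. Put $K_{\mathbf a}:=\Q(\sqrt{a_1},\dots,\sqrt{a_n})$, let $\omega$ count prime divisors, and let $[n]:=\{1,\dots,n\}$.

\begin{theorem}[{\cite[Theorem 1.1]{KP1}}]\label{tBound}
If $\mathbf a$ is acceptable and $k=\omega(a_1\cdots a_n)$, then
\[
\rk\Cl^+(K_{\mathbf a})\le k2^{n-1}-2^n+1.
\]
\end{theorem}

The vector $\mathbf a$ is \emph{maximal} if equality holds. Using Smith's additive systems, Koymans and Pagano \cite[Theorem 1.3]{KP2} found infinitely many maximal vectors with prescribed $k_h=\omega(a_h)$, provided that $n\le3$ or that $k_2,\dots,k_n$ are even. They speculated that the parity condition is unnecessary. Bounds for general $\ell$-extensions were given by Kl\"uners and Wang \cite{KW} and by Liu \cite[Corollary 5.3]{Liu}. Liu also reduced the sharpness question for real multiquadratic fields to the case $k=n$, see \cite[Section 7]{Liu}. For $n>3$ this case is not covered by \cite{KP2}.

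Our first result settles the sharpness question. A \emph{ramification type} is a group $V\cong\FF^n$ with subgroups $I_1,\dots,I_k$ that generate it, where $|I_1|\in\{2,4\}$ and $|I_j|=2$ for $j>1$. Every multiquadratic field $K$ has such a type, given by its inertia groups at the finite ramified primes, and
\begin{equation}\label{eBound}
\rk\Cl^+(K)\le 1-2^n+2^n\sum_{j=1}^k\Big(1-\frac1{|I_j|}\Big).
\end{equation}
We recall the proof of this inequality in Section \ref{sSharp} and do not claim it as new.

\begin{theorem}\label{tSharp}
Every ramification type is the type of a field for which \eqref{eBound} is an equality, and of infinitely many such fields if some $I_j$ has order $2$. In particular:\\
$(a)$ For every $n\geq 1$ and every $(k_1,\dots,k_n)\in\Z_{\ge1}^n$ there are infinitely many maximal vectors with $\omega(a_h)=k_h$ for all $h$.\\
$(b)$ For $n\ge2$ and $k\ge n-1$, the largest value of $\rk\Cl^+(K)$ over all multiquadratic fields of degree $2^n$ with $k$ finite ramified primes is $k2^{n-1}-3\cdot2^{n-2}+1$.
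\end{theorem}

Our main theorem says exactly how often equality holds in Theorem \ref{tBound}. Fix $\mathbf k=(k_1,\dots,k_n)\in\Z_{\ge1}^n$ and put
\[
k:=\sum_hk_h,\qquad s:=\sum_{h<h'}k_hk_{h'},\qquad
\nu(\mathbf k):=2^{n-2}s+(n-1)k-2^n+n+1+\binom n3.
\]
Let $\mathfrak m$ be the maximal ideal of $\FF[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$. Let $D_h$ be the derivation $t_h\,\partial/\partial t_h$, which keeps the monomials divisible by $t_h$ and kills the others. Choose $\kappa:[k]\to[n]$ taking each value $h$ exactly $k_h$ times. We define $\mathcal N(\mathbf k)\ge1$ to be the number of tuples $(z_1,\dots,z_k)$ with $z_j\in t_{\kappa(j)}\mathfrak m$ and
\begin{equation}\label{eIso}
\sum_jz_j=0,\qquad z_iz_j=0\ \text{ for all }i,j,\qquad\sum_{i<j}z_iD_hz_j=0\ \text{ for all }h.
\end{equation}
This does not depend on $\kappa$, since $z_iz_j=0$ implies $z_iD_hz_j=z_jD_hz_i$.

Let $\mathcal V_{\mathbf k}(x)$ be the set of acceptable vectors with $\omega(a_h)=k_h$ for all $h$ and $a_1\cdots a_n\le x$. The discriminant of $K_{\mathbf a}$ is $(a_1\cdots a_n)^{2^{n-1}}$, so we are ordering by discriminant.

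\begin{theorem}\label{tDensity}
For every $n\ge1$ and every $\mathbf k\in\Z_{\ge1}^n$, the proportion of maximal vectors in $\mathcal V_{\mathbf k}(x)$ tends to $\mathcal N(\mathbf k)\,2^{-\nu(\mathbf k)}$ as $x\to\infty$.
\end{theorem}

The limit is $2^{-k_1k_2}$ for $n=2$ and $2^{k-2s-1}$ for $n=3$. It is not always a power of $2$: for $\mathbf k=(1,1,1,1)$ it is $27/2^{18}$, see Remark \ref{rExamples}. The solutions of \eqref{eIso} are the possible positions of complex conjugation in $\Cl^+(K_{\mathbf a})/2$. The equations $z_iz_j=0$ express the isotropy of signatures that also underlies the Armitage--Fr\"ohlich theorem \cite{AF}.

For the ray class group $\Cl(K,c)$ of finite modulus $c$, complex conjugation has to be trivial and the answer has a closed form. The rank in the next theorem is the largest possible one. It was shown in \cite[Theorem 1.4]{KP2} to occur infinitely often when all $k_h$ are even. The case $c=1$ is that of the ordinary class group.

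\begin{theorem}\label{tRay}
Let $c\ge1$ be a product of distinct primes congruent to $1$ modulo $4$, and let $\mathbf k\in\Z_{\ge1}^n$. Among the $\mathbf a\in\mathcal V_{\mathbf k}(x)$ with entries coprime to $c$, the proportion satisfying
\[
\rk\Cl(K_{\mathbf a},c)=k2^{n-1}-2^n+1+2^n\omega(c)
\]
tends to $2^{-\nu(\mathbf k)-\omega(c)(n+k2^{n-1})}$ as $x\to\infty$.
\end{theorem}

Densities in families with a fixed number of ramified primes go back to Gerth \cite{Gerth}. For three primes, maximality is decided by Legendre and R\'edei symbols, and Ishida, Kuramoto and Zheng \cite{IKZ} computed the corresponding density under GRH, ordering triples by their largest prime. We do not treat that ordering, nor the distribution of the non-maximal ranks.

Theorem \ref{tSharp} has a short proof. The Galois group to be realized is a quotient of an iterated wreath product, so the construction of Kisilevsky and Sonn \cite{KS} for the minimal ramification problem applies to it. To count all maximal vectors, we add the primes in increasing order and show that each step is a split embedding problem with abelian kernel. We count its solutions by Poitou--Tate duality, in the spirit of \cite{AO, ALOWW}. After averaging over the new prime, only a subgroup of the first cohomology of a finite group contributes. The main algebraic work is to compute this subgroup, which we do in Section \ref{sGroups}.

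\section{Proof of Theorem \ref{tSharp}}\label{sSharp}
We often use that the Galois group of a finite Galois $2$-extension of $\Q$ is generated by any choice of inertia subgroups, one for each finite ramified prime. Otherwise these would lie in a subgroup of index $2$, giving a quadratic field unramified at all finite primes.

Fix a type. Let $F$ be the free product of $I_1,\dots,I_k$, let $N:=\ker(F\to V)$, and put $\Gamma:=F/N^2$, where $N^2$ is generated by the squares in $N$. By Kurosh's theorem $N$ is free, and by multiplicativity of the Euler characteristic its rank is the right side of \eqref{eBound}. Let $K$ have the given type, and let $H$ be its maximal elementary abelian $2$-extension unramified at all finite places. The inertia groups of $H/\Q$ map isomorphically to the $I_j$. Hence $\Gal(H/\Q)$ is a quotient of $\Gamma$, which proves \eqref{eBound}.

\begin{proof}[Proof of Theorem \ref{tSharp}]
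Let $\Gamma_m\subseteq\Gamma$ be generated by $I_1,\dots,I_m$. We construct surjections $\rho_m:G_\Q\to\Gamma_m$ ramified at exactly $m$ finite primes $p_1,\dots,p_m$, with inertia at $p_j$ conjugate to $I_j$. If $|I_1|=4$ we start at $m=1$ with the field $\Q(\zeta_8)$. Otherwise we start at $m=0$.

Suppose that $\rho_m$ is given, and let $I_{m+1}=\langle\gamma\rangle$. Two conjugates of $\gamma$ are involutions whose product lies in $N/N^2$, so they commute. There is therefore a surjection
\[
\FF[\Gamma_m]\rtimes\Gamma_m\to\Gamma_{m+1}
\]
that is the identity on $\Gamma_m$ and sends the basis vector $1$ to $\gamma$.

We realize this wreath product as in \cite{KS}. Let $E$ be the field cut out by $\rho_m$. Take any prime $q\equiv1\bmod4$ that splits completely in the ray class field of $E$ modulo $4$. A prime of $E$ above $q$ has a generator $\pi\equiv1\bmod4$. The conjugates of $\pi$ generate distinct prime ideals, so the field $L$ obtained by adjoining their square roots to $E$ has group $\FF[\Gamma_m]\rtimes\Gamma_m$ over $\Q$. Among the finite places, $L/E$ ramifies only above $q$, where inertia is generated by a conjugate of the basis vector $1$. For $j\le m$, some inertia group at $p_j$ is a complement to $\FF[\Gamma_m]$ in $\FF[\Gamma_m]\rtimes I_j$. It is conjugate to $I_j$ because $H^1(I_j,\FF[\Gamma_m])=0$. This gives $\rho_{m+1}$, with infinitely many choices of $p_{m+1}=q$.

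Let $K$ be cut out by the composite of $\rho_k$ with $\Gamma\to V$. All inertia groups of $\rho_k$ at finite primes inject into $V$, so $N/N^2$ is a quotient of $\Cl^+(K)$, and \eqref{eBound} is an equality. For $(a)$, let $k_h$ of the $I_j$ be the $h$-th coordinate axis of $\FF^n$. For $(b)$, take any type with $|I_1|=4$.
\end{proof}

\section{The universal groups}\label{sGroups}
This section is purely algebraic. Let $J$ be a finite totally ordered set with a \emph{colouring} $\kappa:J\to\{0,1,\dots,n\}$. Put $J_h:=\kappa^{-1}(h)$ and assume that $|J_h|=k_h$ for $h\in[n]$. Later $J_h$ will index the primes dividing $a_h$, and $J_0$ those dividing $c$.

\subsection{Coordinates}
Let $X\subseteq J$ and put $X^h:=X-J_h$. A colour $h$ is \emph{full} in $X$ if $h\ne0$ and $J_h\subseteq X$, and \emph{partial} otherwise. An index in $X$ is full or partial according to its colour. We attach five parameters to $X$:
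\begin{itemize}
\item $r$ is the number of full colours;
\item $u$ and $w$ are the numbers of full and of partial indices;
\item $s$ and $s'$ are the numbers of unordered pairs of differently coloured indices that are both full, respectively both partial.
\end{itemize}
Let $\Lambda=\Lambda_X:=\FF[t_h:h\text{ full}]/(t_h^2)$. This is the group ring of the group $V$ generated by the units $1+t_h$. Write $t_B:=\prod_{h\in B}t_h$, and $[t_B]v$ for the coefficient of $t_B$ in $v$. The top coefficient of a product is a perfect $V$-invariant pairing, which identifies $\Lambda$ with $\Lambda^\vee:=\operatorname{Hom}(\Lambda,\FF)$.

Put $\tau_j:=t_{\kappa(j)}$ if $j$ is full and $\tau_j:=0$ if $j$ is partial. Define
\[
P_X:=\bigoplus_{j\in X}\big(\Lambda/(\tau_j)\big)e_j,\qquad\theta(x):=1+\sum_j\tau_jx_j,\qquad\Gamma_X:=\{x\in P_X:\theta(x)\in V\}.
\]
Then $\Gamma_X$ is a group under $g*x:=g+\theta(g)x$, and the same formula lets it act on $P_X$ by affine maps. This is a form of the Magnus embedding, and the coordinates $x_j$ correspond to the expansion maps of \cite{KP1}. The homomorphism $\theta:\Gamma_X\to V$ is onto, and its kernel is a $\Lambda$-module $M_X$ with
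\begin{equation}\label{eDimM}
\dim M_X=2^{r-1}u+2^rw-2^r+1.
\end{equation}
We omit the subscript $X$ when it is clear. An $\FF$-basis of $P$ is given by $e_{B,j}:=t_{B-\{\kappa(j)\}}e_j$, where $B$ is a set of colours containing $\kappa(j)$ whose other members are full. We call the dual basis $\phi_{B,j}$.

For $Y\subseteq X$ there is a projection $\Gamma_X\to\Gamma_Y$. It forgets the coordinates outside $Y$ and sets $t_h=0$ for every $h$ that is not full in $Y$. Let $C_j=C_j^X$ be the conjugacy class of $e_j$ in $\Gamma_X$.

\begin{proposition}\label{pGroup}
$(a)$ The $e_j$ are involutions generating $\Gamma$. If $F$ is the free product of the groups $\langle e_j\rangle$ and $N=\ker(F\to V)$, then $\Gamma=F/N^2$.\\
$(b)$ We have $g*e_j*g^{-1}=\theta(g)e_j+\tau_jg$. The centralizer of $e_j$ is $M$ if $j$ is partial, and is the kernel of the surjection $\Gamma_X\to\Gamma_{X^{\kappa(j)}}$ if $j$ is full.\\
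$(c)$ For any choice of $e_j'\in C_j$, the $\Lambda$-linear map $e_j\mapsto e_j'$ restricts to an automorphism of $\Gamma$.
\end{proposition}

\begin{proof}
The space $M$ is spanned by the $e_{B,j}$ with $j$ partial and the $e_{B,i}+e_{B,j}$ with $i,j$ full. So it is generated over $\Lambda$ by the partial $e_j$, the elements $e_i*e_j=e_i+e_j$ for full indices of equal colour, and the elements $(e_i*e_j)^2=\tau_je_i+\tau_ie_j$ for full indices of different colours. Conjugation on $M$ is multiplication by $\theta$, and the $\theta(e_j)$ generate $V$. Hence $F/N^2\to\Gamma$ is onto. By Kurosh's theorem, $N$ is the free product of $2^rw$ groups of order $2$ and a free group of rank $2^{r-1}u-2^r+1$. Comparison with \eqref{eDimM} proves $(a)$.

Part $(b)$ is a direct calculation, using $g^{-1}=\theta(g)g$. The map in $(c)$ is well defined because $\tau_je_j'=0$. It preserves $\theta$, so it gives an endomorphism of the $2$-group $\Gamma$, and this endomorphism is the identity modulo the Frattini subgroup.
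\end{proof}

\begin{proposition}\label{pLinear}
Let $\Gamma$ act on $\Lambda$ through $\theta$. Then $|H^1(\Gamma,\Lambda)|=|M|$, and $H^1(\Gamma,\Lambda)$ consists of the classes of the cocycles $g\mapsto\sum_jv_jg_j$, where $v_j\in\Lambda$ and $\tau_jv_j=0$.
\end{proposition}

\begin{proof}
These maps are the restrictions to $\Gamma$ of the $\Lambda$-linear maps $P\to\Lambda$, so they are cocycles. Since $H^1(V,\Lambda)=0$, restriction embeds $H^1(\Gamma,\Lambda)$ in $\operatorname{Hom}_\Lambda(M,\Lambda)\cong M^\vee$. Every element of the latter group extends to $P$, as $\Lambda$ is self-injective.
\end{proof}

\subsection{Quadratic functions}
Let $\mathcal A$ be the space of affine functions $P\to\FF$. The set $\Gamma$ spans $P$, because it contains $M$ and the elements of $1+V$ span the maximal ideal of $\Lambda$. As $0\in\Gamma$, we may regard $\mathcal A$ as a space of functions on $\Gamma$.

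For $f:\Gamma\to\FF$ put $\nabla_jf(x):=f(e_j*x)+f(x)$. Then $\nabla_j\phi_{B,i}$ equals $\phi_{B-\{\kappa(j)\},i}$ if $\kappa(j)\in B-\{\kappa(i)\}$, equals $1$ if $i=j$ and $|B|=1$, and vanishes otherwise. Let $\mathcal A_j$ be the span of $1$ and the $\phi_{B,i}$ with $\kappa(j)\notin B$. For full $j$ we have $\mathcal A_j=\nabla_j\mathcal A$. We need to determine
\[
\mathcal F:=\{f:\Gamma\to\FF\ :\ \nabla_jf\in\mathcal A_j\text{ for all }j\in X\}\supseteq\mathcal A.
\]
For a set $B$ of colours, let $\mathcal G_B$ be the following graph on the indices in $X$ with colour in $B$. We join $i$ and $j$ if $\kappa(i)\ne\kappa(j)$ and all other colours in $B$ are full. For $f\in\mathcal F$ we can write uniquely
\[
\nabla_jf=\text{constant}+\sum_{B,i}\lambda_B(j,i)\,\phi_{B-\{\kappa(j)\},i},
\]
with $\lambda_B$ a function on the directed edges of $\mathcal G_B$. Define a bilinear form on $P$ by
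\[
\beta_f(g,x):=\sum_B\sum_{(j,i)}\lambda_B(j,i)\,[t_{B-\{\kappa(i),\kappa(j)\}}](g_jx_i).
\]
The cocycle $\psi_f(g):=\big(x\mapsto f(g^{-1}*x)+f(x)\big)$ takes values in $\mathcal A$, and
\begin{equation}\label{eLinearPart}
\text{the linear part of }\psi_f(g)\text{ is }\beta_f(g,\cdot).
\end{equation}
Indeed, $\beta_f(vg,x)=\beta_f(g,vx)$ for $v\in\Lambda$, so both sides are cocycles $\Gamma\to P^\vee$, and they agree at every $e_j$.

We now construct two families in $\mathcal F$. For an edge $\{i,j\}$ of $\mathcal G_B$ put
\[
R_{B,i,j}(x):=[t_{B-\{\kappa(i),\kappa(j)\}}](x_ix_j).
\]
Since $(1+\tau_l)^2=1$ for all $l$, this function lies in $\mathcal F$, and its only non-zero coefficients are $\lambda_B(i,j)=\lambda_B(j,i)=1$. Next, let $B$ be a set of at least three full colours and choose $h\in B$. Writing $z_j:=\tau_jx_j$, put
\[
Q_B(x):=[t_B]\sum_{i<j}z_iD_hz_j.
\]

\begin{proposition}\label{pQ}
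On $\Gamma$ we have $\nabla_lQ_B=[t_B]\,\tau_l\sum_{j>l}z_j$. Thus $Q_B$ lies in $\mathcal F$, does not depend on $h$, and has as its only non-zero coefficients $\lambda_B(l,j)=1$ for the edges with $l<j$.
\end{proposition}

\begin{proof}
Replacing $x$ by $e_l*x$ replaces $z_j$ by $(1+\tau_l)z_j+\delta_{jl}\tau_l$. As $D_h$ is a derivation,
\[
\nabla_lQ_B=[t_B]\Big(\tau_l\sum_{j>l}D_hz_j+(D_h\tau_l)\Big(\sum_{i<l}z_i+\sum_{i<j}z_iz_j\Big)\Big).
\]
If $\kappa(l)\ne h$, then $D_h\tau_l=0$ and the formula follows. If $\kappa(l)=h$, then $\tau_lD_hz_j=0$ and $D_h\tau_l=t_h$. It then suffices to show that $[t_U]\sum_{i<j}z_iz_j=[t_U]\sum_iz_i$ for $U=B-\{h\}$.

Let $\{U_1,U_2\}$ run over the partitions of $U$ into two non-empty sets. We have $[t_{U_1}]z_i\cdot[t_{U_2}]z_i=0$ for each $i$, since $\tau_i$ divides $z_i$. Using $\theta(x)\in V$ and $|U|\ge2$, we get
\[
[t_U]\sum_{i<j}z_iz_j=\sum_{\{U_1,U_2\}}[t_{U_1}]\theta(x)\cdot[t_{U_2}]\theta(x)=(2^{|U|-1}-1)[t_U]\theta(x)=[t_U]\sum_iz_i.
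\]
Finally, $Q_B$ is determined by its derivatives and $Q_B(0)=0$, so it is independent of $h$.
\end{proof}

\begin{theorem}\label{tQuadratic}
The space $\mathcal F$ is spanned by $\mathcal A$, the $R_{B,i,j}$ and the $Q_B$. Moreover,
\[
\dim\mathcal F/\mathcal A=2^{r-2}s+2^{r-1}uw+2^rs'-\binom r2.
\]
\end{theorem}

\begin{proof}
The kernel of $f\mapsto(\lambda_B)_B$ is spanned by $1$ and the $\phi_{B,i}$ with $|B|=1$. Put $\mu_B(\{i,j\}):=\lambda_B(i,j)+\lambda_B(j,i)$. The $R_{B,i,j}$ give a basis of the functions $\lambda_B$ with $\mu_B=0$. For $|B|\ge2$, the function $\phi_{B,i}$ contributes only to $\lambda_B$, and its $\mu_B$ is the \emph{star} at $i$, that is, the indicator function of the edges through $i$. For $Q_B$ we have $\mu_B=1$.

Now let $f\in\mathcal F$ be arbitrary. By \eqref{eLinearPart}, for $g,g'\in M$ we have
\[
\beta_f(g,g')=f(g+g')+f(g)+f(g')+f(0).
\]
So the form $\beta_f(g,g')+\beta_f(g',g)$ vanishes on $M\times M$. If $B$ is the disjoint union of $B_1$ and $B_2$, its value at $(e_{B_1,i},e_{B_2,j})$ is $\mu_B(\{i,j\})$. There are three cases in which $\mathcal G_B$ has edges.

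\emph{Two colours of $B$ are partial.} For an edge $\{i,j\}$, take $g=e_i$ and $g'=e_{B-\{\kappa(i)\},j}$. This gives $\mu_B=0$.

\emph{One colour of $B$ is partial.} Let $i$ have this colour and let $j,j'$ be neighbours of $i$. Take $g=e_i$ and $g'=e_{B',j}+e_{B',j'}$ with $B'=B-\{\kappa(i)\}$. This shows that $\mu_B$ is a sum of stars at partial vertices. These stars are linearly independent.

\emph{All colours of $B$ are full.} Then $\mathcal G_B$ is complete multipartite. For a $4$-cycle $i,j,i',j'$, choose a partition of $B$ with $\kappa(i),\kappa(i')\in B_1$ and $\kappa(j),\kappa(j')\in B_2$. Taking $g=e_{B_1,i}+e_{B_1,i'}$ and $g'=e_{B_2,j}+e_{B_2,j'}$, we see that $\mu_B$ sums to zero around the cycle. Two triangles with a common edge therefore have the same sum. Any two triangles are connected by a chain of triangles in which one vertex is exchanged at a time, so all triangles have the same sum. Triangles exist only if $|B|\ge3$, and after adding $Q_B$ to $f$ if necessary this sum is zero. Every cycle of length at least $5$ has a chord, so $\mu_B$ now sums to zero around every cycle. Hence it is a sum of stars. The stars satisfy exactly one relation, as $\mathcal G_B$ is connected. For $|B|\ge3$ their span does not contain the constant function $1$.

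This proves the first assertion. It also shows that each $B$ contributes to $\dim\mathcal F/\mathcal A$ the number of edges of $\mathcal G_B$, except that a set of two full colours contributes one less. The total number of edges is $2^{r-2}s+2^{r-1}uw+2^rs'$.
\end{proof}

\begin{definition}
An element $y\in\Gamma_X$ is \emph{isotropic} if
\begin{enumerate}
\item[(I1)] $y\in M_X$ and every $y_j$ has constant term zero;
\item[(I2)] $y_iy_j=0$ in $\Lambda/(\tau_i,\tau_j)$ whenever $\kappa(i)\ne\kappa(j)$;
\item[(I3)] $Q_B(y)=0$ for every set $B$ of at least three full colours.
\end{enumerate}
\end{definition}

Projections of isotropic elements are isotropic. If $J_0=\emptyset$, then $y\mapsto(\tau_jy_j)_j$ is a bijection from the isotropic elements of $\Gamma_J$ to the tuples counted by $\mathcal N(\mathbf k)$.

\subsection{Adding an index}\label{ssStep}
Let $X=Y\cup\{m\}$ with $m\notin Y$ and $h:=\kappa(m)\ne0$. Put $Z:=X^h=Y^h$, so that $\Lambda_Y=\Lambda_Z$. Let $A:=\ker(\Gamma_X\to\Gamma_Y)$, and let $\alpha:A\to\FF$ be the constant term of the $m$-th coordinate. The projection $\Gamma_X\to\Gamma_Y$ has a homomorphic section $\epsilon$, which we now describe.

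\emph{Case 1: $h$ is partial in $X$.} Let $\epsilon$ extend by the coordinate $0$. We have $A=\Lambda_Ze_m$, and $\Gamma_Y$ acts on it through $\theta$.

\emph{Case 2: $h$ is full in $X$.} Using the inclusion $\Lambda_Y\subset\Lambda_X$, put
\[
\epsilon(y):=y+\Big(\sum_{j\in J_h-\{m\}}y_j\Big)e_m.
\]
This map is $\Lambda_Y$-linear and preserves $\theta$, so it is a homomorphism. The group $A$ is identified with $\FF\oplus P_Z$ by
\[
(\alpha,\eta)\mapsto t_h\eta+\Big(\alpha+\sum_{j\in Z}\tau_j\eta_j\Big)e_m.
\]
If $y\in\Gamma_Y$ has image $g\in\Gamma_Z$, then conjugation by $\epsilon(y)$ sends $(\alpha,\eta)$ to $(\alpha,\theta(g)\eta+\alpha g)$. Hence $C_m=\{1\}\times\Gamma_Z$. Restriction to $\{1\}\times P_Z$ identifies $A^\vee$ with the module $\mathcal A$ of affine functions on $P_Z$.

In both cases $A$ is an $\FF[\Gamma_Z]$-module spanned by the single orbit $C_m$. In particular $(A^\vee)^{\Gamma_Z}=\{0,\alpha\}$. For partial $j\in Z$, let $A_j$ be the submodule of elements of $A$ supported on the indices of colour $\kappa(j)$. It is zero in Case 1.

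Let $\mathcal S\subseteq H^1(\Gamma_Z,A^\vee)$ consist of the classes that vanish in $H^1(\langle e_j\rangle,A^\vee)$ for all full $j\in Z$, and in $H^1(\langle e_j\rangle,A_j^\vee)$ for all partial $j\in Z$. Finally, in terms of the parameters of any set $X$, put
\[
b(X):=2^{r-2}s-2^rs'-(2^{r-1}-1)u+2^r-1-r-\binom r3.
\]

\begin{proposition}\label{pStep}
$(a)$ We have
\[
\frac{|C_m|\,|\mathcal S|}{|\Gamma_Z|}\prod_{j\in J_h\cap Y}\frac{|C_j^X|}{|C_j^Y|}\prod_{j\in Z\textup{ partial}}\frac1{[A^{e_j}:A_j]}=2^{b(X)-b(Y)}.
\]
$(b)$ Let $\bar y\in\Gamma_Y$ be isotropic and let $a\in A$. Then $y:=a*\epsilon(\bar y)$ is isotropic if and only if $\alpha(a)=0$ and $\psi(\bar y)(a)=0$ for all $\psi\in\mathcal S$.
\end{proposition}

In $(b)$ we evaluate $\psi$ at the image of $\bar y$ in $\Gamma_Z$. If $\alpha(a)=0$, then $\bar y$ fixes $a$, so the value does not depend on the cocycle representing $\psi$.

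\begin{proof}
Let $r,u,w,s,s'$ be the parameters of $Z$.

\emph{Case 1.} For full $j$, the cocycles of Proposition \ref{pLinear} send $e_j$ into $\tau_j\Lambda_Z$, so they are coboundaries on $\langle e_j\rangle$. Hence $\mathcal S=H^1(\Gamma_Z,\Lambda_Z)$ and $|C_m||\mathcal S|=2^r|M_Z|=|\Gamma_Z|$. Both sides of $(a)$ equal $2^{-2^rw}$. The conditions $\psi(\bar y)(a)=0$ say that $a\bar y_j=0$ in $\Lambda_Z/(\tau_j)$ for all $j\in Z$. These are the new instances of (I2), while (I3) does not involve $a$. This proves $(b)$.

\emph{Case 2.} The module of all functions on $\Gamma_Z$ is coinduced, and its invariants lie in $\mathcal A$. So every class in $H^1(\Gamma_Z,\mathcal A)$ is the coboundary of a function $f$, unique modulo $\mathcal A$. Its value at $e_j$ is $\nabla_jf$. The condition at $j$ in the definition of $\mathcal S$ says that $\nabla_jf\in\mathcal A_j$, both for full and for partial $j$. Thus $f\mapsto\psi_f$ identifies $\mathcal F/\mathcal A$ with $\mathcal S$.

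For partial $j\in Z$ we have $A^{e_j}=P_Z$, and the codimensions of the $A_j$ in $P_Z$ add up to $2^{r-1}uw+2^{r+1}s'$. Moreover $|C_m|=|\Gamma_Z|$, and $|C_j^X|/|C_j^Y|=|M_Z|$ for $j\in J_h\cap Y$. By Theorem \ref{tQuadratic}, the binary logarithm of the left side of $(a)$ is
\[
2^{r-2}s-2^rs'-\binom r2+(k_h-1)(2^{r-1}u+2^rw-2^r+1).
\]
The four parameters entering $b$ are $(r,u,s,s'+(k_h-1)w)$ for $Y$ and $(r+1,u+k_h,s+k_hu,s')$ for $X$. Substituting them gives $(a)$.

For $(b)$, condition (I1) holds for $y$ exactly when $\alpha(a)=0$. So let $a=(0,\eta)$. Then $y_j=\bar y_j+t_h\eta_j$ for $j\in Z$, and $\psi_f(\bar y)(a)=\beta_f(\bar y,\eta)$ by \eqref{eLinearPart}. This vanishes for $f\in\mathcal A$, since $\bar y$ acts on $P_Z$ by a translation. It vanishes for all $R_{B,i,j}$ exactly when
\[
\bar y_i\eta_j+\bar y_j\eta_i=0\quad\text{in }\Lambda_Z/(\tau_i,\tau_j)
\]
for all differently coloured $i,j\in Z$. This is (I2) for these pairs.

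The other instances of (I2) then hold too. For $i\in Z$ and $j\in J_h-\{m\}$ they are inherited from $\bar y$. For $j=m$ we use $y\in M_X$, which gives
\[
t_hy_my_i=\sum_{j\ne m}\tau_jy_jy_i=0\quad\text{in }\Lambda_X/(\tau_i).
\]
Assume (I2) from now on. If $h\notin B$, then $Q_B(y)=Q_B(\bar y)=0$. We compute $Q_{B\cup\{h\}}(y)$ using $D_h$. A term $z_iD_hz_j$ is zero if $\kappa(i)=h$, and equals $z_iz_j=0$ if $\kappa(j)=h$. Therefore
\[
Q_{B\cup\{h\}}(y)=[t_B]\sum_{i<j\text{ in }Z}\tau_i\bar y_i\,\tau_j\eta_j.
\]
For $|B|=2$ this vanishes by (I1), and for $|B|\ge3$ it equals $\beta_{Q_B}(\bar y,\eta)$. Now $(b)$ follows from Theorem \ref{tQuadratic}.
\end{proof}

\section{Proof of Theorem \ref{tDensity} and Theorem \ref{tRay}}
In Subsection \ref{ssPrep} we express maximality through homomorphisms to $\Gamma_J$ and count their lifts along one new prime. In Subsection \ref{ssAverage} we average over the primes. We combine the two in Subsection \ref{ssProof}.

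\subsection{Preparations}\label{ssPrep}
Put $G:=G_\Q$ and fix a complex conjugation $\iota$. For every prime $p$ fix a decomposition group $G_p$ and a Frobenius element $\Frob_p$. For odd $p$ also fix an inertia element $\sigma_p\in G_p$ lifting a generator of tame inertia.

For a finite $\FF[G]$-module $A$, let $H^1_{\rm ur}(G_p,A)$ be the group of \emph{unramified} classes, those vanishing on inertia. It has order $|A^{G_p}|$. We write $\langle\ ,\ \rangle_p$ for the local Tate pairing of $A$ and $A^\vee$, with values in $\FF$. Unramified classes pair to zero, and for odd $p$ the two unramified subgroups are exact annihilators. If $p$ is odd, $G_p$ acts trivially on $A$ and $\psi$ is unramified, then
\begin{equation}\label{eLocal}
\langle\xi,\psi\rangle_p=\psi(\Frob_p)(\xi(\sigma_p)).
\end{equation}
At the real place the pairing is $\psi(\iota)(\xi(\iota))$. For these facts and for Poitou--Tate duality see \cite[Chapters VII and VIII]{NSW}.

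\begin{proposition}\label{pDuality}
Let $L_p\subseteq H^1_{\rm ur}(G_p,A)$ be subgroups, with equality for almost all $p$. Let $\xi_p\in H^1(G_p,A)$ be zero for almost all $p$, and let $a\in A^\iota$. Let $\Sel^*\subseteq H^1(G,A^\vee)$ consist of the classes orthogonal to $L_p$ at every finite prime. Then the number of cocycles $\xi:G\to A$ with $\xi(\iota)=a$ whose class at each $p$ lies in $\xi_p+L_p$ is
\[
\frac1{|(A^\vee)^G|}\prod_p\frac1{[H^1_{\rm ur}(G_p,A):L_p]}\sum_{\psi\in\Sel^*}(-1)^{\psi(\iota)(a)+\sum_p\langle\xi_p,\psi\rangle_p}.
\]
\end{proposition}

\begin{proof}
Let $\Sel\subseteq H^1(G,A)$ be defined by the $L_p$ and the zero condition at infinity. By Poitou--Tate duality, a class with the required local behaviour exists exactly when the exponent vanishes for all $\psi\in\Sel^*$. There are then $|\Sel|$ such classes. Each contains $|A^\iota|/|A^G|$ cocycles with value $a$ at $\iota$. It remains to insert the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}, which reads
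\[
\frac{|\Sel|}{|\Sel^*|}=\frac{|A^G|}{|(A^\vee)^G|\,|A^\iota|}\prod_p\frac{|L_p|}{|A^{G_p}|}.\qedhere
\]
\end{proof}

\begin{definition}
Let $(p_j)_{j\in X}$ be distinct primes congruent to $1$ modulo $4$. A \emph{frame} on $X$ is a continuous homomorphism $\rho:G\to\Gamma_X$ such that
\begin{enumerate}
\item[(F1)] $\rho(\sigma_{p_j})\in C_j$ for all $j\in X$, and $\rho$ is unramified at all other finite primes;
\item[(F2)] for all $j\in X$, the image of $G_{p_j}$ in $\Gamma_{X^{\kappa(j)}}$ is trivial.
\end{enumerate}
\end{definition}

A projection of a frame is a frame. Condition (F1) implies that $\rho$ is onto, and that $\rho(G_{p_j})$ centralizes $\rho(\sigma_{p_j})$, which generates a normal subgroup of order $2$ in it. By Proposition \ref{pGroup}$(b)$, condition (F2) is therefore automatic for full $j$.

\begin{proposition}\label{pFrames}
Let $(p_j)_{j\in J}$ be given, and put $a_h:=\prod_{j\in J_h}p_j$ and $c:=\prod_{j\in J_0}p_j$.\\
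$(a)$ The number of frames on $J$ is either $0$ or $\prod_j|C_j|$, and all frames have the same kernel.\\
$(b)$ If $c=1$, then $\mathbf a$ is maximal if and only if there is a frame on $J$.\\
$(c)$ The rank of $\Cl(K_{\mathbf a},c)$ is as in Theorem \ref{tRay} if and only if there is a frame on $J$ with $\rho(\iota)=0$.
\end{proposition}

\begin{proof}
A frame is determined by its values at the $\sigma_{p_j}$. The automorphisms of Proposition \ref{pGroup}$(c)$ act transitively on $\prod_jC_j$. They preserve frames, because they preserve the kernel $\sum_{j\in J_0}\Lambda e_j$ of $\Gamma_J\to\Gamma_{J^0}$. This proves $(a)$.

Let $H$ be the maximal elementary abelian $2$-extension of $K_{\mathbf a}$ unramified at the finite places not dividing $c$. The inertia groups of the $p_j$ in $H/\Q$ have order $2$. By Proposition \ref{pGroup}$(a)$, the assignment $e_j\mapsto\sigma_{p_j}$ gives a surjection $\Gamma_J\to\Gal(H/\Q)$. Conversely, a homomorphism satisfying (F1) factors through $\Gal(H/\Q)$. So $[H:K_{\mathbf a}]\le|M_J|$, with equality exactly when some $\rho$ satisfies (F1). With \eqref{eDimM} this gives $(b)$. The class field of $\Cl(K_{\mathbf a},c)/2$ is the maximal totally real subfield of $H$. Hence $(c)$ follows once we show that (F1) and $\rho(\iota)=0$ imply (F2) at each $j\in J_0$.

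By Proposition \ref{pGroup}$(b)$, the map $\theta\circ\rho$ is trivial on $G_{p_j}$. Take $i\notin J_0$ and $v\in\Lambda$, and consider the cocycles $\rho_j$ and $v\tau_i\rho_i$ with values in $\Lambda=\Lambda^\vee$. The description of the conjugacy classes shows that the class of the first is unramified away from $p_j$, and that the class of the second is unramified everywhere. Both vanish at $\iota$. Their local pairings sum to zero, so by \eqref{eLocal} the top coefficient of $v\tau_i\rho_i(\Frob_{p_j})\rho_j(\sigma_{p_j})$ vanishes. As $v$ is arbitrary and $\rho_j(\sigma_{p_j})$ is a unit, $\rho_i$ vanishes on $G_{p_j}$. This is (F2).
\end{proof}

Let $d$ be a positive integer. We say that a function of the primes $q\equiv1\bmod4$ not dividing $d$ is \emph{governed outside $d$} if it has the form $\Psi(\Frob_q)$ with $\Psi$ as follows. There is a Galois extension $E/\Q$ containing $\sqrt{-1}$, unramified at the finite primes not dividing $2d$, and of degree bounded in terms of $|J|$. The function $\Psi$ is defined on $\Gal(E/\Q(\sqrt{-1}))$ and is invariant under conjugation by $\Gal(E/\Q)$. By the \emph{mean} of the function we understand the average of $\Psi$.

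\begin{theorem}\label{tOnePrime}
Let $X=Y\cup\{m\}$ be as in Subsection \ref{ssStep}. Let $\bar\rho$ be a frame on $Y$ such that $\bar y:=\bar\rho(\iota)$ is isotropic, and let $y\in\Gamma_X$ lie above $\bar y$. Consider the number of frames $\rho$ on $X$ that lift $\bar\rho$ and have $\rho(\iota)=y$, as a function of $q=p_m$. It is governed outside $\prod_{j\in Y}p_j$. Its mean is $2^{b(X)-b(Y)}$ if $y$ is isotropic, and it vanishes identically otherwise.
\end{theorem}

\begin{proof}
Write $y=a*\epsilon(\bar y)$, and let $G$ act on $A$ through $\bar\rho$. If $y^2\ne0$, there is no lift and $y$ is not isotropic. So we may assume that $a\in A^\iota$. Let $E_0$ be the compositum of $\Q(\sqrt{-1})$ and the field cut out by $G\to\Gamma_Z$. As $\bar\rho$ is unramified at $2$, we have $\Gal(E_0/\Q)=\Gamma_Z\times\Z/2\Z$. Condition (F2) at $m$ says that $q$ splits completely in $E_0$, and we assume this for now.

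The lifts of $\bar\rho$ are the maps $\rho=\xi*\epsilon\bar\rho$ with $\xi:G\to A$ a cocycle. We need $\xi(\iota)=a$, and $\xi$ must be unramified away from the $p_j$, $j\in X$. The conditions at these primes are as follows.

\emph{Indices $j\in J_h\cap X$.} Here (F2) holds already, and $G_{p_j}$ acts trivially on $A$. Condition (F1) says that $\xi(\sigma_{p_j})$ lies in a certain set $U_j\subseteq A$. We have $U_m=C_m$, and $|U_j|=|C_j^X|/|C_j^Y|$ for $j\ne m$. Each value of $\xi(\sigma_{p_j})$ corresponds to one coset of the unramified subgroup.

\emph{Full indices $j\in Z$.} The element $g=\epsilon\bar\rho(\sigma_{p_j})$ is conjugate to $\epsilon(e_j)=e_j$. For $a'\in A$, the element $a'*g$ of $A\rtimes\Gamma_Y$ is conjugate to $g$ exactly when $a'\in(1+g)A$. So (F1) says that the class of $\xi$ is unramified at $p_j$.

\emph{Partial indices $j\in Z$.} In the same way, (F1) says that the class of $\xi$ is unramified. Condition (F2) asks that $\rho(G_{p_j})$ lie in the normal subgroup of elements supported on the colour $\kappa(j)$. That subgroup contains $\epsilon\bar\rho(G_{p_j})$, so (F2) says that $\xi(G_{p_j})\subseteq A_j$. By normality, this depends only on the class of $\xi$. The inertia invariants of $A$ are $A^{e_j}$, and $G_{p_j}$ acts trivially on them. So the allowed classes are those of the unramified homomorphisms $G_{p_j}\to A_j$. They form a subgroup of index $[A^{e_j}:A_j]$ in $H^1_{\rm ur}(G_{p_j},A)$. Its annihilator consists of the classes that become unramified in $H^1(G_{p_j},A_j^\vee)$.

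We now apply Proposition \ref{pDuality}. The group $\Sel^*$ does not depend on $q$. By \eqref{eLocal} the number of lifts is
\begin{equation}\label{eCount}
\frac12\prod_{j\in Z\text{ partial}}\frac1{[A^{e_j}:A_j]}\sum_{\psi\in\Sel^*}(-1)^{\psi(\iota)(a)}\prod_{j\in J_h\cap X}\ \sum_{a'\in U_j}(-1)^{\psi(\Frob_{p_j})(a')}.
\end{equation}
Let $E$ be the maximal elementary abelian $2$-extension of $E_0$ unramified at the finite places not dividing $2\prod_{j\in Y}p_j$. The $2$-group $\Gal(E/\Q)$ has at most $|Y|+2$ generators, so Schreier's bound for the subgroup $\Gal(E/E_0)$ bounds its order in terms of $|J|$. Every $\psi\in\Sel^*$ factors through it. Hence our function is governed by $E$, with $\Psi$ supported on $\Gal(E/E_0)$, which has index $|\Gamma_Z|$ in $\Gal(E/\Q(\sqrt{-1}))$.

Average \eqref{eCount} over $\Frob_q\in\Gal(E/E_0)$. The term belonging to $\psi$ and $a'\in C_m$ survives only if $\psi(G_{E_0})$ annihilates $a'$. But $\psi(G_{E_0})$ is a submodule of $A^\vee$, and the orbit of $a'$ spans $A$. So the surviving $\psi$ are those inflated from $\Gamma_Z\times\Z/2\Z$. Such classes have the form
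\[
\psi_0\quad\text{or}\quad\psi_0+\chi_{-1}\alpha,\qquad\psi_0\in H^1(\Gamma_Z,A^\vee),
\]
where $\chi_{-1}$ is the character of $\Q(\sqrt{-1})$. The class $\chi_{-1}\alpha$ lies in $\Sel^*$. Indeed, it is trivial at all $p_j$, and it is orthogonal to the unramified classes at $2$ because the Hilbert symbol $(-1,5)_2$ is trivial. The class $\psi_0$ lies in $\Sel^*$ exactly when $\psi_0\in\mathcal S$.

All these classes are trivial at the $p_j$ with $j\in J_h\cap Y$, since those primes split completely in $E_0$. The mean is therefore the left side of Proposition \ref{pStep}$(a)$ multiplied by
\[
\frac{1+(-1)^{\alpha(a)}}2\cdot\frac1{|\mathcal S|}\sum_{\psi_0\in\mathcal S}(-1)^{\psi_0(\bar y)(a)}.
\]
By Proposition \ref{pStep}$(b)$, this factor is $1$ if $y$ is isotropic and $0$ otherwise. Every value of $\Psi$ is a number of lifts, by Chebotarev's theorem. So mean zero forces $\Psi=0$.
\end{proof}

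\subsection{Averaging over the primes}\label{ssAverage}
We use three analytic results.
\begin{itemize}
\item (Thorner--Zaman \cite[Theorem 1.1 and Corollary 1.2]{TZ}.) Let $E/\Q$ be Galois of degree $n_E>1$ and absolute discriminant $\Delta_E$, and let $C$ be a conjugacy class. As $\log t/\log(\Delta_En_E^{n_E})\to\infty$, the number of primes up to $t$ with Frobenius class $C$ is, uniformly in $E$, asymptotic to $\frac{|C|}{n_E}(\Li(t)\pm\Li(t^\beta))$. Here $\beta$ is the Landau--Siegel zero of $\zeta_E$, which is real and simple. The second term is omitted if there is no such zero.
\item (Stark \cite[Theorem 3]{Stark}.) If $E/\Q$ is Galois, then a simple zero of $\zeta_E$ in $(0,1)$ is a zero of the zeta function of a quadratic subfield.
\item (Landau, see \cite[Section 11.2]{MV}.) There is $\eta_0>0$ with the following property. If $d_1<d_2<\cdots$ are the conductors $d$ of the quadratic characters whose $L$-function has a real zero exceeding $1-\eta_0/\log d$, then $d_{i+1}>d_i^2$.
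\end{itemize}
In the next proposition, $p_1<\dots<p_k$ are primes congruent to $1$ modulo $4$ that do not divide $c$.

\begin{proposition}\label{pAverage}
Let $f_0=1$, let $f_m(p_1,\dots,p_m)$ be bounded functions for $m\in[k]$, and let $\gamma_1,\dots,\gamma_k$ be constants. Suppose that $q\mapsto f_m(p_1,\dots,p_{m-1},q)$ is always governed outside $cp_1\cdots p_{m-1}$, with mean $\gamma_mf_{m-1}(p_1,\dots,p_{m-1})$. Then the average of $f_k$ over the tuples with $p_1\cdots p_k\le x$ tends to $\gamma_1\cdots\gamma_k$.
\end{proposition}

\begin{proof}
Call a prime \emph{bad} if it is at most $2c$ or is the largest prime factor of some $d_i$. As $d_i$ divides $8$ times a squarefree number, its largest prime factor is $\gg\log d_i\gg2^i$. So the reciprocals of the bad primes have a finite sum.

Suppose that none of $p_1,\dots,p_{m-1}$ is bad, and put $p_0:=3$. The governing field $E$ has bounded degree, so $\log\Delta_E\ll\log p_{m-1}$. The conductor of a quadratic subfield either divides $8c$, or has some $p_i$ as its largest prime factor and hence is not among the $d_i$. By Stark's theorem, $1-\beta\gg1/\log p_{m-1}$. Consequently
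\begin{equation}\label{eCheb}
\sum_{p_{m-1}<q\le t}f_m(p_1,\dots,p_{m-1},q)=\Big(\frac{\gamma_m}2f_{m-1}(p_1,\dots,p_{m-1})+o(1)\Big)\frac t{\log t},
\end{equation}
uniformly as $\log t/\log p_{m-1}\to\infty$.

Put $L:=\log\log x$, and for $0\le m\le k-1$ define
\[
\Sigma_m:=\sum_{p_1<\dots<p_m\le x}\frac{f_m(p_1,\dots,p_m)}{p_1\cdots p_m}\cdot\frac{(L-\log\log p_m)^{k-1-m}}{(k-1-m)!}.
\]
For $m\ge1$, the terms involving a bad prime or having $p_m\le p_{m-1}^L$ contribute $O(L^{k-2}\log L)$ by Mertens' theorem. Partial summation in $p_m$, using \eqref{eCheb} for $t>p_{m-1}^L$, then gives
\[
\Sigma_m=\frac{\gamma_m}2\Sigma_{m-1}+o(L^{k-1}).
\]
Now consider the tuples with $p_1\cdots p_k\le x$, and put $d:=p_1\cdots p_{k-1}$. Since $d\le x^{1-1/k}$, there are $O(x/(d\log x))$ choices of $p_k$. If $k\ge2$, the tuples with $p_{k-1}>x^{1/L}$ or with a bad prime dividing $d$ therefore number $O(xL^{k-2}\log L/\log x)$. For the others we apply \eqref{eCheb} with $t=x/d$, noting that $\log t\sim\log x$. We obtain
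\[
\sum_{p_1\cdots p_k\le x}f_k=\frac x{\log x}\Big(\frac{\gamma_k}2\Sigma_{k-1}+o(L^{k-1})\Big)=\big(\gamma_1\cdots\gamma_k+o(1)\big)\frac{xL^{k-1}}{2^k(k-1)!\log x}.
\]
Dividing by the same formula for the constant functions $1$ finishes the proof.
\end{proof}

\subsection{Proof of the density theorems}\label{ssProof}
\begin{proof}[Proof of Theorem \ref{tDensity} and Theorem \ref{tRay}]
For Theorem \ref{tDensity} put $c=1$. A vector $\mathbf a$ in our family amounts to primes $p_1<\dots<p_k$ together with a colouring $\kappa:[k]\to[n]$ with fibres of sizes $k_1,\dots,k_n$. It suffices to prove both theorems for each fixed colouring. Let $J_0$ index the primes dividing $c$, and put $J:=J_0\sqcup[k]$ and $X_m:=J_0\sqcup[m]$.

We have $\Gamma_{X_0}=\FF^{J_0}$ and $b(X_0)=0$. There is exactly one frame on $X_0$, and it sends $\iota$ to $0$. By Theorem \ref{tOnePrime} and induction, every frame on $X_m$ sends $\iota$ to an isotropic element.

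Fix an isotropic $y\in\Gamma_J$. Let $f_m(p_1,\dots,p_m)$ be the number of frames on $X_m$ that send $\iota$ to the projection of $y$. Summing Theorem \ref{tOnePrime} over the boundedly many frames counted by $f_{m-1}$, we see that Proposition \ref{pAverage} applies with $\gamma_m=2^{b(X_m)-b(X_{m-1})}$. So the average number of frames on $J$ with $\rho(\iota)=y$ tends to $2^{b(J)}$, where
\[
b(J)=2^{n-2}s-(2^{n-1}-1)k+2^n-1-n-\binom n3.
\]
By Proposition \ref{pGroup}$(b)$ and \eqref{eDimM},
\begin{align*}
\log_2\prod_{j\in J}|C_j|&=n\omega(c)+\sum_{h=1}^nk_h\big(2^{n-2}(k-k_h)+2^{n-1}\omega(c)-2^{n-1}+n\big)\\
&=b(J)+\nu(\mathbf k)+\omega(c)(n+k2^{n-1}).
\end{align*}
We divide by $\prod_j|C_j|$ and apply Proposition \ref{pFrames}. Taking $y=0$ gives Theorem \ref{tRay}. Taking $c=1$ and summing over the $\mathcal N(\mathbf k)$ isotropic elements gives Theorem \ref{tDensity}.
\end{proof}

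\begin{remark}\label{rExamples}
The solutions of the linear equation in \eqref{eIso} form a space of dimension $(2^{n-1}-1)k-2^n+n+1$. For $n\le3$ the other equations are automatic, since $\mathfrak m^4=0$. This gives the densities stated in the introduction for $n=2$ and $n=3$.

For $\mathbf k=(1,1,1,1)$ this space has dimension $17$. Let $c_{ij}=c_{ji}$ be the coefficient of $t_it_j$ in $z_i$. The equations $z_iz_j=0$ say that $c_{12}c_{34}=c_{13}c_{24}=c_{14}c_{23}$. The last equations of \eqref{eIso} say that this common value is $0$. Hence $\mathcal N(\mathbf k)=3^3\cdot2^{11}$. Since $\nu(\mathbf k)=29$, the density is $27/2^{18}$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ALOWW} B. Alberts, R. J. Lemke Oliver, J. Wang and M. M. Wood. Inductive methods for counting number fields. arXiv:2501.18574.
\bibitem{AO} B. Alberts and E. O'Dorney. Harmonic analysis and statistics of the first Galois cohomology group. arXiv:2102.11223.
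\bibitem{AF} J. V. Armitage and A. Fr\"ohlich. Classnumbers and unit signatures. \emph{Mathematika} 14 (1967).
\bibitem{Gerth} F. Gerth III. The $4$-class ranks of quadratic fields. \emph{Invent. Math.} 77 (1984).
\bibitem{IKZ} Y. Ishida, A. Kuramoto and D. Zheng. The density of Borromean primes. arXiv:2403.17957.
\bibitem{KS} H. Kisilevsky and J. Sonn. On the minimal ramification problem for $\ell$-groups. \emph{Compos. Math.} 146 (2010).
\bibitem{KW} J. Kl\"uners and J. Wang. $\ell$-torsion bounds for the class group of number fields with an $\ell$-group as Galois group. \emph{Proc. Amer. Math. Soc.} 150 (2022).
\bibitem{KP1} P. Koymans and C. Pagano. Higher genus theory. arXiv:1909.13871.
\bibitem{KP2} P. Koymans and C. Pagano. A sharp upper bound for the $2$-torsion of class groups of multiquadratic fields. arXiv:2009.08399.
\bibitem{Liu} Y. Liu. On the $p$-rank of class groups of $p$-extensions. arXiv:2212.09888.
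\bibitem{MV} H. L. Montgomery and R. C. Vaughan. \emph{Multiplicative Number Theory I. Classical Theory}. Cambridge University Press, 2007.
\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg. \emph{Cohomology of Number Fields}. Second edition, Springer, 2008.
\bibitem{Stark} H. M. Stark. Some effective cases of the Brauer--Siegel theorem. \emph{Invent. Math.} 23 (1974).
\bibitem{TZ} J. Thorner and A. Zaman. A unified and improved Chebotarev density theorem. \emph{Algebra Number Theory} 13 (2019).
\end{thebibliography}

\end{document}
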